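\documentclass[USenglish]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LongPath}{\textsc{Longest Path}\xspace}
\newcommand{\LongDet}{\textsc{Longest Detour}\xspace}
\newcommand{\ExDet}{\textsc{Exact Detour}\xspace}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\B}{\mathcal{B}}

\title{One Cycle Suffices for Finding Detours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \LongDet asks whether two vertices $s$ and $t$ of an undirected
graph are joined by a path whose length exceeds their distance by $k$ or more.
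Bez\'akov\'a, Curticapean, Dell, and Fomin solved it in time
$2^{O(k)}\cdot n^{O(1)}$. Their key theorem says that such a path exists once
the vertices on $(s,t)$-paths induce a graph of treewidth above $32k+O(1)$.

We give a short proof of this theorem, and hence of the algorithmic result, with
the smaller threshold $2k+2$. The detour is obtained by rerouting along a single
cycle, and its length is verified by comparing two paths. No excluded-minor
theorem and no linear program is involved. The same argument finds, in
polynomial time, either the detour or a tree decomposition of width $O(k)$.
\end{abstract}

\section{Introduction}

In the \LongPath problem, one looks for a path with at least $k$ edges in an
$n$-vertex graph. Color coding~\cite{AYZ} solves it in time
$2^{O(k)}\cdot n^{O(1)}$. When the endpoints $s$ and $t$ are prescribed, a
length of $d_G(s,t)$, their distance, is guaranteed, and it is natural to charge
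only the surplus to the parameter. This led Bez\'akov\'a, Curticapean, Dell, and
Fomin~\cite{BCDF} to the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\LongDet\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} An undirected graph $G$, two of its vertices $s$ and $t$, and an
integer $k\ge0$.\\
\textbf{Task:} Determine whether $G$ has a \emph{$k$-detour}, that is, an
$(s,t)$-path with $d_G(s,t)+k$ or more edges.
\end{minipage}}
\medskip

Their main theorem is that \LongDet can be solved in time
$2^{O(k)}\cdot n^{O(1)}$. Let $G_{s,t}$ be the subgraph induced by the vertices
that lie on $(s,t)$-paths. They show that $\tw(G_{s,t})>32k+2$ forces a
$k$-detour,\footnote{This is the bound in the arXiv version. The journal version
has $32k+46$.} and they treat smaller treewidth by dynamic programming. Nearly
all the work goes into the treewidth bound. Starting from a theorem of Leaf and
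Seymour~\cite{LS} and adapting a construction of Raymond and Thilikos~\cite{RT},
they find a subdivision of $K_4$ in which all six edges are long. They then list
the twenty ways of crossing it, in three cases, and prove with computer-generated
certificates that three linear programs are infeasible. The bound is also the
basis of the recent dynamic data structure for detours by Dadush et
al.~\cite{DPRSW}.

Later proofs of the algorithmic result avoid treewidth and study how a shortest
solution crosses the layers of a breadth-first search. Fomin et al.~\cite{FGLSSS}
reduce the problem to three others: \ExDet (where the surplus must equal $k$),
finding long $(s,t)$-paths, and \textsc{$3$-Disjoint Paths}. Jacob,
W{\l}odarczyk, and Zehavi~\cite{JWZ} give a simpler reduction that uses universal
families and needs only \textsc{$2$-Disjoint Paths} in place of the third
problem; see also Hatzel et al.~\cite{HMPS}. All of these call the \ExDet
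algorithm, which is the second result of~\cite{BCDF}. They do not yield the
treewidth bound, but they extend to planar digraphs, and they lead to much
smaller bases of the exponential~\cite{AVWX} than either~\cite{BCDF} or the
present paper.

\subsection*{Our results}

We reprove the main theorem of~\cite{BCDF} in both its structural and its
algorithmic form.
\begin{itemize}
\item If $\tw(G_{s,t})>2k+2$, then $G$ has a $k$-detour
  (Theorem~\ref{thm:structure}). Consequently, \LongDet has a deterministic
  algorithm with running time $2^{O(k)}\cdot n^{O(1)}$
  (Theorem~\ref{thm:algorithm}). The proof of the bound quotes two textbook
  facts: Menger's theorem and the duality between treewidth and brambles.
\item In polynomial time, one can find a $k$-detour or a tree decomposition of
  $G_{s,t}$ of width at most $6k+9$ (Theorem~\ref{thm:constructive}). This
  variant quotes only Menger's theorem. It shows that both the duality theorem
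  and the treewidth approximation used in~\cite{BCDF} can be dispensed with.
\end{itemize}
The separate result of~\cite{BCDF} on \ExDet is neither used nor reproved here.

\subsection*{Techniques}

Suppose that the graph is split into two connected parts, $S\ni s$ and $T\ni t$,
and that some cycle in $T$ is joined to $S$ by $k+2$ disjoint paths. Then a path
from $s$ can enter the cycle on either side of the exit towards~$t$. Taking the
longer of the two entries and then the long way around gives a $k$-detour.

To find this configuration in a graph of large treewidth, we take a bramble
without small hitting sets and move the vertices from $T$ to $S$ one at a time,
keeping both parts connected. At every moment, one cycle in $T$ meets all bramble
members that lie in $T$. If this cycle could always be cut off from $S$ by $k+1$
vertices, then two consecutive cuts and one more vertex would hit the whole
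bramble.

Several ingredients are known. The order in which the vertices move is an
$st$-numbering, due to Lempel, Even, and Cederbaum~\cite{LEC}. The cycle through
a bramble is due to Birmel\'e, Bondy, and Reed~\cite{BBR}. We include short
proofs of both. Dividing a bramble in two and linking the halves by Menger's
theorem also goes back at least to~\cite{BBR}; see Gollin et
al.~\cite[Section~4]{GHOR}. Our configuration is essentially a wheel minor with
hub~$S$, and linear treewidth is known to force wheel minors~\cite{RT,GHOR,LY},
though without control over the positions of $s$ and~$t$. Our contribution is to
divide the bramble along an $st$-numbering. This places the terminals so that a
single comparison replaces the case analysis of~\cite{BCDF}.

\medskip
In \S\ref{sec:prelim} we state the results that we quote. The proof of the main
theorem occupies \S\ref{sec:winwin}. The constructive variant, on which nothing
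else depends, is in \S\ref{sec:search}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. Paths do not repeat vertices, and
$\ell(P)$ denotes the number of edges of a path $P$. \emph{Disjoint} means
vertex-disjoint. A vertex set is \emph{connected} if it is non-empty and induces
a connected subgraph. For $A,B\subseteq V(G)$, an \emph{$(A,B)$-path} meets $A$
exactly in its first vertex and $B$ exactly in its last. Every connected set that
meets both $A$ and $B$ contains such a path. Where convenient, a subgraph stands
for its vertex set.

\begin{proposition}[Menger; see~\cite{Diestel}]\label{prop:menger}
Let $A,B\subseteq V(G)$ and $r\ge1$. Then $G$ has $r$ disjoint $(A,B)$-paths, or
some set of at most $r-1$ vertices meets all $(A,B)$-paths. A maximum flow
computation finds one of the two in polynomial time.
\end{proposition}

\subparagraph*{Tree decompositions and brambles.}
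A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node
of a tree, so that every edge lies within a bag and the bags containing any given
vertex form a non-empty subtree. Its \emph{width} is one less than the largest
bag size, and the \emph{treewidth} $\tw(G)$ is the minimum width.

A \emph{bramble} is a family of connected vertex sets, its \emph{members}, any
two of which have a connected union. A set \emph{hits} a family if it meets every
member.

\begin{proposition}[Seymour and Thomas~\cite{ST}]\label{prop:duality}
If every bramble in $G$ is hit by a set of at most $q$ vertices, then
$\tw(G)\le q-1$.
\end{proposition}

The algorithm uses the same two general subroutines as the one in~\cite{BCDF}.
Both are deterministic.

\begin{proposition}[\cite{BDDFLP}]\label{prop:approx}
Given $G$ and $w$, one can in time $2^{O(w)}\cdot n^{O(1)}$ either find a tree
decomposition of $G$ of width at most $5w+4$ or conclude that $\tw(G)>w$.
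\end{proposition}

\begin{proposition}[\cite{BCKN,FLS}]\label{prop:dp}
Given $G$, vertices $s$ and $t$, and a tree decomposition of $G$ of width $w$,
one can find a longest $(s,t)$-path in time $2^{O(w)}\cdot n^{O(1)}$.
\end{proposition}

\section{Win/Win algorithm for Longest Detour}\label{sec:winwin}

Fix an instance $(G,s,t,k)$. We assume from now on that $k\ge1$, that $s\ne t$,
and that some $(s,t)$-path exists, as all other instances are trivial.

\begin{definition}[\cite{BCDF}]
The \emph{relevant part} $G_{s,t}$ arises from $G$ by deleting every vertex that
lies on no $(s,t)$-path.
\end{definition}

No $(s,t)$-path is lost in this deletion, so $G$ and $G_{s,t}$ have the same
$k$-detours. A vertex $v\notin\{s,t\}$ survives exactly if $G-v$ has two disjoint
paths from the neighborhood of $v$ to $\{s,t\}$. Thus
Proposition~\ref{prop:menger} computes $G_{s,t}$ in polynomial time.

\subsection{The algorithm}

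\begin{theorem}\label{thm:structure}
If $\tw(G_{s,t})>2k+2$, then $G$ has a $k$-detour.
\end{theorem}

In the language of~\cite{BCDF}, the function $k\mapsto 2k+2$ is
\emph{detour-enforcing}. Before proving this, we insert it into the win/win
scheme of that paper.

\bigskip\hrule\smallskip
\noindent\textbf{Algorithm W} (\LongDet)
\textit{The input is $(G,s,t,k)$.}
\begin{description}\setlength{\itemsep}{0pt}
\item[W1] (Prune) Replace $G$ by $G_{s,t}$.
\item[W2] (Large treewidth) Run Proposition~\ref{prop:approx} with $w=2k+2$. If
  it reports $\tw(G)>w$, answer \texttt{YES}.
\item[W3] (Small treewidth) Otherwise, pass the tree decomposition to
  Proposition~\ref{prop:dp}. Answer \texttt{YES} if the returned path is a
  $k$-detour, and \texttt{NO} if it is not.
\end{description}
\hrule\medskip

\begin{theorem}\label{thm:algorithm}
Algorithm W decides \LongDet deterministically in time $2^{O(k)}\cdot n^{O(1)}$.
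\end{theorem}
\begin{proof}
Step W1 preserves the answer, step W2 is correct by Theorem~\ref{thm:structure},
and step W3 inspects a longest $(s,t)$-path. The decomposition in W3 has width at
most $10k+14$, so each step meets the time bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure} from three lemmas}
\label{sec:overview}

For the rest of \S\ref{sec:winwin} and in \S\ref{sec:search}, we assume
$G=G_{s,t}$, so every vertex lies on an $(s,t)$-path.

\begin{definition}
A \emph{split} is a partition $(S,T)$ of $V(G)$ into two connected sets with
$s\in S$ and $t\in T$. A \emph{ring} is a subgraph that is a cycle, a single
edge, or a single vertex.
\end{definition}

The first lemma produces the detour. The other two supply splits and rings to
which it can be applied.

\begin{lemma}\label{lem:reroute}
Let $(S,T)$ be a split and let $Z$ be a ring in $G[T]$. If there are $k+2$
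disjoint $(S,Z)$-paths, then $G$ has a $k$-detour.
\end{lemma}

\begin{lemma}[cf.~\cite{LEC}]\label{lem:order}
The vertices of $G$ have an ordering $v_1,\dots,v_n$ such that
$S_i=\{v_1,\dots,v_i\}$ and $T_i=\{v_{i+1},\dots,v_n\}$ form a split whenever
$0<i<n$.
\end{lemma}

\begin{lemma}[cf.~\cite{BBR}]\label{lem:ring}
Every bramble in a connected graph $H$ is hit by a ring in $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that $G$ has no $k$-detour, and let $\B$ be a bramble in $G$. By
Proposition~\ref{prop:duality}, it suffices to hit $\B$ with at most $2k+3$
vertices.

Take the ordering from Lemma~\ref{lem:order} and let $0<i<n$. The members of $\B$
contained in $T_i$ form a bramble in the connected graph $G[T_i]$, so
Lemma~\ref{lem:ring} gives a ring $Z_i$ in $G[T_i]$ that meets all of them. By
Lemma~\ref{lem:reroute} and Menger's theorem, some set $X_i$ of at most $k+1$
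vertices meets all $(S_i,Z_i)$-paths. At least one of the following holds:
\begin{description}\setlength{\itemsep}{0pt}
\item[$(\mathrm L_i)$] $X_i$ meets every member of $\B$ that meets $S_i$.
\item[$(\mathrm R_i)$] $X_i$ meets every member of $\B$ that is contained in
  $T_i$.
\end{description}
Indeed, if $X_i$ missed one member of each kind, their union would be a connected
set that meets both $S_i$ and $Z_i$ but avoids $X_i$.

Put $X_0=X_n=\emptyset$. Since $S_0=T_n=\emptyset$, both $(\mathrm L_0)$ and
$(\mathrm R_n)$ hold vacuously. Let $i\ge1$ be least such that $(\mathrm R_i)$
holds. Then $(\mathrm L_{i-1})$ holds as well. Every member of $\B$ meets
$S_{i-1}$, contains $v_i$, or is contained in~$T_i$. Hence $\B$ is hit by
\begin{equation}\label{eq:hit}
  X_{i-1}\cup\{v_i\}\cup X_i\,,
\end{equation}
which has at most $2k+3$ vertices.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reroute}: Rerouting along a cycle}

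\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,fill=black,inner sep=1.4pt}]
  \fill[black!10] (-4,0) ellipse (1 and 1.6);
  \node at (-5.1,1.2) {$S$};
  \draw (0,0) circle (1.2);
  \node at (45:1.5) {$Z$};
  \draw (-4.5,0) -- (-3.6,-1.128);
  \foreach \w in {145,180,215,250}
    \draw (\w:1.2) -- (-3.6,{1.2*sin(\w)});
  \draw[line width=1.8pt,red!70!black]
    (-4.5,0) -- (-3.6,1.128) -- (110:1.2) arc (110:360:1.2) -- (3.2,0);
  \foreach \w in {110,145,180,215,250}{
    \node[vtx] at (\w:1.2) {};
    \node[vtx] at (-3.6,{1.2*sin(\w)}) {};
  }
  \node[vtx,label=left:{$s$}] at (-4.5,0) {};
  \node[vtx,label=above right:{$z$}] at (1.2,0) {};
  \node[vtx,label=right:{$t$}] at (3.2,0) {};
  \node at (110:1.5) {$a$};
  \node at (250:1.5) {$b$};
  \node at (-2.1,1.4) {$P_a$};
  \node at (-2.1,-1.4) {$P_b$};
  \node at (-0.8,0) {$Q$};
  \node at (2.3,-0.3) {$R$};
\end{tikzpicture}
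\caption{If $P_a$ is at least as long as $P_b$, then the thick path is longer, by
at least $\ell(Q)\ge k$, than the path that reaches $b$ along $P_b$ and continues
in the same way.}
\label{fig:reroute}
\end{figure}

\begin{proof}
Call the $k+2$ paths \emph{spokes}; see Figure~\ref{fig:reroute}. They end in at
least three distinct vertices of $Z$, so $Z$ is a cycle. Follow a path in $G[T]$
from $t$ until it first meets $Z$ or a spoke, and in the latter case continue
along that spoke to $Z$. The resulting path $R$ lies in $G[T]$, meets $Z$ only in
its end~$z$, and meets at most one spoke.

At least $k+1$ spokes avoid $R$, and they end in distinct vertices of the path
$Z-z$. Let $a$ and $b$ be the two outermost of these ends. The subpath $Q$ of
$Z-z$ between them has length at least $k$. Since $S$ is connected, the spokes at
$a$ and $b$ extend within $S$ to an $(s,a)$-path $P_a$ and an $(s,b)$-path $P_b$.
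Each of these two paths meets $Z\cup R$ only in its last vertex. By symmetry,
assume $\ell(P_a)\ge\ell(P_b)$.

Let $R'$ be the path that runs from $b$ to $z$ along the arc of $Z$ avoiding $a$,
and then along $R$ to $t$. It meets $Q$ only in $b$. Thus the concatenations
$P_aQR'$ and $P_bR'$ are both $(s,t)$-paths, and
\[
  \ell(P_aQR')\;\ge\;\ell(P_bR')+k\;\ge\;d_G(s,t)+k\,.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:order}: Keeping both sides connected}

\begin{proof}
Every vertex other than $s$ reaches $t$ in $G-s$, so $(\{s\},V(G)\setminus\{s\})$
is a split. It remains to show that, in any split $(S,T)$ with $|T|\ge2$, some
vertex can be moved from $T$ to $S$ so that we again have a split.

Let $N$ be the set of vertices in $T\setminus\{t\}$ with a neighbor in $S$. For
$w\in T\setminus\{t\}$, take an $(s,t)$-path through $w$, and let $P_w$ be its
maximal subpath that contains $w$ and lies in $T$. Then $P_w$ starts in $N$ and
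ends in $N\cup\{t\}$. In particular, $N\ne\emptyset$. Choose $v\in N$ at maximum
distance from $t$ in $G[T]$.

From any $w\in T\setminus\{v,t\}$, one of the two directions along $P_w$ avoids
$v$ and leads to a vertex $u\in N\cup\{t\}$ other than $v$. By the choice of $v$,
a shortest $(u,t)$-path in $G[T]$ avoids $v$ too. Hence $T\setminus\{v\}$ is
connected. So is $S\cup\{v\}$, because $v\in N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ring}: Hitting a bramble with a ring}

\begin{proof}
Start with any one-vertex ring $Z$, and repeat the following step as long as some
member $B$ avoids $Z$. Since any two members have a connected union, all members
that avoid $Z$ lie in the same component $C$ of $H-Z$. Let $N$ be the set of
vertices of $Z$ with a neighbor in $C$. It is non-empty since $H$ is connected,
and $C$ is also a component of $H-N$.

There is a ring $Z'$ that contains $N$ and a vertex of $C$. If $|N|=1$, take an
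edge from $N$ to $C$. Otherwise, take a shortest path in $Z$ that contains $N$.
Its ends are distinct vertices of $N$, so we can close it to a cycle through $C$.

Replace $Z$ by $Z'$. If a member $B'$ avoids $Z'$, then $B\cup B'$ is connected
and avoids $N$, so $B'\subseteq C$. The component of $H-Z'$ containing $B'$ also
avoids $N$, so it lies in $C\setminus Z'\subsetneq C$. Thus $C$ shrinks from each
step to the next, and the process stops after at most $|V(H)|$ steps.
\end{proof}

\section{Constructing the detour or the decomposition}\label{sec:search}

The proof above can be executed directly, without
Propositions~\ref{prop:duality} and~\ref{prop:approx}. We run it on brambles
whose hitting sets are balanced separators, and then apply the standard recursion
that turns such separators into a tree decomposition~\cite{Reed,RS}.

\begin{theorem}\label{thm:constructive}
There is a polynomial-time algorithm that, given $(G,s,t,k)$, returns a
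$k$-detour or a tree decomposition of $G_{s,t}$ of width at most $6k+9$.
\end{theorem}

\begin{proof}
Recall that $G=G_{s,t}$, and put $q=2k+3$.

\emph{Separators.} Let $W$ be a set of $2q+1$ vertices. The connected sets that
contain more than $q$ vertices of $W$ intersect pairwise, so they form a bramble.
An induced subgraph contains a member exactly if one of its components is a
member, which is easy to test. For this bramble, the proofs of
Lemmas~\ref{lem:order} and~\ref{lem:ring} therefore compute the ordering and all
rings $Z_i$ of \S\ref{sec:overview} in polynomial time. For each $i$,
Proposition~\ref{prop:menger} returns either $k+2$ spokes or the set $X_i$. If it
ever returns spokes, we output the $k$-detour built in the proof of
Lemma~\ref{lem:reroute} and halt. Otherwise, as shown in \S\ref{sec:overview},
one of the $n$ sets~\eqref{eq:hit} hits the bramble. By testing them all, we find
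a set $X$ with $|X|\le q$ such that every component of $G-X$ contains at most $q$
vertices of~$W$.

\emph{Recursion.} Given $W\subseteq U\subseteq V(G)$ with $|W|\le2q$, we build a
rooted tree decomposition of $G[U]$ whose bags have size at most $3q+1$ and whose
root bag contains $W$. If $|U|\le 2q+1$, one bag suffices. Otherwise, enlarge $W$
within $U$ to size $2q+1$, compute $X$ as above, and discard the vertices of $X$
outside $U$. For each component $C$ of $G[U]-X$, recurse on
\[
  U_C=C\cup X\qquad\text{and}\qquad W_C=(W\cap C)\cup X\,,
\]
noting that $|W_C|\le2q$. Attach the roots of the resulting decompositions to a
new root with bag $W\cup X$. Every edge of $G[U]$ lies within some $U_C$, and a
vertex of $U_C$ that also occurs in the new root bag or in another $U_{C'}$
belongs to $W_C$. So this is a tree decomposition as required.

Enlarging $W$ removes at least one vertex from $U\setminus W$, and the sets
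$U_C\setminus W_C=C\setminus W$ are disjoint subsets of what remains. Hence,
starting from $U=V(G)$ and $W=\emptyset$, at most $n$ calls compute a separator.
The width of the final decomposition is at most $3q=6k+9$.
\end{proof}

Since $6k+9\le32k+2$ for $k\ge1$, Theorem~\ref{thm:constructive} already implies
the treewidth bound of~\cite{BCDF}. Followed by Proposition~\ref{prop:dp}, it
solves \LongDet in time $2^{O(k)}\cdot n^{O(1)}$ and returns the path when there
is one, so no search-to-decision reduction is needed.

\section{Conclusion}

The threshold in Theorem~\ref{thm:structure} is within a factor of two of the
best possible. For $k\ge1$, take the complete graph on $k+2$ vertices, two of
which are $s$ and $t$, and subdivide the edge $st$ once. Every vertex lies on an
$(s,t)$-path and the treewidth is $k+1$. All $(s,t)$-paths have length between
$2$ and $k+1$, so there is no $k$-detour. We leave open whether this example is
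extremal: does $\tw(G_{s,t})>k+1$ always force a $k$-detour?

\begin{thebibliography}{99}

\bibitem{AVWX}
S.~Akmal, V.~Vassilevska Williams, R.~Williams, and Z.~Xu.
Faster detours in undirected graphs.
In \emph{Proceedings of ESA}, 2023. arXiv:2307.01781.

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{BCDF}
I.~Bez\'akov\'a, R.~Curticapean, H.~Dell, and F.~V. Fomin.
Finding detours is fixed-parameter tractable.
\emph{SIAM Journal on Discrete Mathematics}, 33(4):2326--2345, 2019.
arXiv:1607.07737.

\bibitem{BBR}
E.~Birmel\'e, J.~A. Bondy, and B.~A. Reed.
Brambles, prisms and grids.
In \emph{Graph Theory in Paris}, pages 37--44. Birkh\"auser, 2007.

\bibitem{BCKN}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems
parameterized by treewidth.
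\emph{Information and Computation}, 243:86--111, 2015.

\bibitem{BDDFLP}
H.~L. Bodlaender, P.~G. Drange, M.~S. Dregi, F.~V. Fomin, D.~Lokshtanov, and
M.~Pilipczuk.
A $c^kn$ $5$-approximation algorithm for treewidth.
\emph{SIAM Journal on Computing}, 45(2):317--378, 2016.

\bibitem{DPRSW}
D.~Dadush, M.~Pilipczuk, A.~Reinald, M.~Soko{\l}owski, and M.~W{\l}odarczyk.
Dynamic detours. arXiv:2605.03225, 2026.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, third edition, 2005.

\bibitem{FGLSSS}
F.~V. Fomin, P.~A. Golovach, W.~Lochet, D.~Sagunov, K.~Simonov, and S.~Saurabh.
Detours in directed graphs.
In \emph{Proceedings of STACS}, pages 29:1--29:16, 2022. arXiv:2201.03318.

\bibitem{FLS}
F.~V. Fomin, D.~Lokshtanov, and S.~Saurabh.
Efficient computation of representative sets with applications in parameterized
and exact algorithms.
In \emph{Proceedings of SODA}, pages 142--151, 2014.

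\bibitem{GHOR}
J.~P. Gollin, K.~Hendrey, S.~Oum, and B.~Reed.
Linear bounds on treewidth in terms of excluded planar minors.
arXiv:2402.17255, 2024.

\bibitem{HMPS}
M.~Hatzel, K.~Majewski, M.~Pilipczuk, and M.~Soko{\l}owski.
Simpler and faster algorithms for detours in planar digraphs.
In \emph{Proceedings of SOSA}, 2023. arXiv:2301.02421.

\bibitem{JWZ}
A.~Jacob, M.~W{\l}odarczyk, and M.~Zehavi.
Long directed detours: Reduction to 2-Disjoint Paths.
\emph{Information Processing Letters}, 186:106491, 2024.

\bibitem{LS}
A.~Leaf and P.~D. Seymour.
Tree-width and planar minors.
\emph{Journal of Combinatorial Theory, Series B}, 111:38--53, 2015.

\bibitem{LEC}
A.~Lempel, S.~Even, and I.~Cederbaum.
An algorithm for planarity testing of graphs.
In \emph{Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.

\bibitem{LY}
C.-H. Liu and Y.~Yoo.
Tree-width of a graph excluding an apex-forest or a wheel as a minor.
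arXiv:2509.09895, 2025.

\bibitem{RT}
J.-F. Raymond and D.~M. Thilikos.
Low polynomial exclusion of planar graph patterns.
\emph{Journal of Graph Theory}, 84(1):26--44, 2017.

\bibitem{Reed}
B.~A. Reed.
Finding approximate separators and computing tree width quickly.
In \emph{Proceedings of STOC}, pages 221--228, 1992.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{Journal of Combinatorial Theory, Series B}, 63(1):65--110, 1995.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{Journal of Combinatorial Theory, Series B}, 58(1):22--33, 1993.

\end{thebibliography}

\end{document}
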